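\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\newcommand{\tG}{\widetilde G}

\title[Liouville measures of finite entropy]{Liouville measures of finite entropy on groups with no Liouville simple random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a finitely generated group on which every simple random walk has non-trivial Poisson boundary, while a generic symmetric measure of finite entropy has trivial Poisson boundary. This settles a problem raised by Forghani and Frisch. The group can be chosen so that all of its non-degenerate Liouville measures of finite entropy violate a prescribed moment condition, however weak. We also construct a group which has a non-degenerate Liouville measure of finite entropy but no symmetric one, and which has index two in a group with no such measure at all. Thus, unlike amenability, the existence of a Liouville measure of finite entropy is not a commensurability invariant.
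\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\mu$ be a probability measure on a countable group $G$. It is \emph{non-degenerate} if its support generates $G$ as a semigroup. It is \emph{Liouville} if the only bounded solutions of
\[
F(g)=\sum_{g'\in G}F(gg')\,\mu(g')
\]
are the constants, that is, if its Poisson boundary is trivial. By work of Furstenberg, Rosenblatt \cite{Ros} and Kaimanovich--Vershik \cite{KV}, a group has a non-degenerate Liouville measure exactly when it is amenable, and the measure can then be taken symmetric. At the other extreme, Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV} determined the groups on which all non-degenerate measures are Liouville.

Much less is known about Liouville measures of finite entropy $H(\mu)$. Erschler \cite{Ers} proved that the lamplighter groups over $\ZZ^d$, $d\geq3$, have no non-degenerate ones. Erschler and Frisch \cite{EF} showed that a finitely generated linear group in positive characteristic has one exactly when its simple random walks are Liouville. The \emph{Stability Problem} asks whether the Liouville property of simple random walk depends on the generating set. See \cite{EF,Gou} for positive results, and \cite{Lyo,Ben} for counterexamples among graphs.

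Forghani and Frisch \cite{FF} proved that convex combinations of Liouville measures need not be Liouville. Their finite entropy theorem applies to \emph{finitely Liouville} groups, those on which every symmetric finitely supported measure is Liouville. They raise the problem of whether any other group has a Liouville measure of finite entropy. Behind it lies a basic question. Rare long jumps can create a boundary. Can they also remove one, at a finite cost in entropy?

We show that they can, even when every finitely supported non-degenerate walk has a boundary. Let $\varphi\colon[0,\infty)\to[0,\infty)$ be non-decreasing and unbounded. A measure has \emph{finite $\varphi$--moment} if $\sum_g\varphi(|g|)\mu(g)<\infty$ for some word length. As in \cite{FF}, we topologize measures of finite entropy by the metric
\[
\D(\mu,\nu)=\|\mu-\nu\|_1+|H(\mu)-H(\nu)|.
\]

\begin{thm}\label{thm:A}
For every such $\varphi$ there is a finitely generated elementary amenable group $G$ with the following properties.
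\begin{enumerate}
\item The fully supported Liouville measures form a dense $G_\delta$ subset of the space of symmetric probability measures of finite entropy on $G$.
\item Every non-degenerate measure on $G$ with finite entropy and finite $\varphi$--moment, symmetric or not, is non-Liouville.
\end{enumerate}
\end{thm}

For $\varphi(r)=r$, part (2) covers all non-degenerate measures with finite first moment. In particular $G$ is not finitely Liouville, and asymptotic entropy is $\D$--discontinuous at every simple random walk on $G$. A fully supported symmetric measure is a countable convex combination of symmetric, non-degenerate, finitely supported ones. Hence the phenomenon of \cite{FF} also occurs in reverse: there is a sequence of measures whose finite convex combinations are all non-Liouville, and which has an infinite convex combination that is Liouville and has finite entropy.

Theorem~\ref{thm:A} shows that having a Liouville measure of finite entropy is a property strictly between having a Liouville simple random walk and being amenable. Our second result shows that it lacks two basic features of amenability.

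\begin{thm}\label{thm:B}
There are finitely generated elementary amenable groups $G<\tG$, with $[\tG:G]=2$, such that:
\begin{enumerate}
\item $G$ has a fully supported Liouville measure of finite entropy;
\item every symmetric non-degenerate measure of finite entropy on $G$ is non-Liouville;
\item every non-degenerate measure of finite entropy on $\tG$ is non-Liouville.
\end{enumerate}
\end{thm}

So no quasi-isometry invariant characterizes the groups with a non-degenerate Liouville measure of finite entropy. Moreover, on this group $G$ convexity fails at \emph{every} such measure $\mu$. Indeed, the reflected measure $\check\mu$ has the same asymptotic entropy and is therefore Liouville, but $(\mu+\check\mu)/2$ is not.

Our groups lie in a wreath product over $\ZZ$ whose lamps are affine maps of a vector space. The walk writes random bits into this space, and it is non-Liouville if a positive fraction of them is never overwritten. To survive, a bit has to pass through infinitely many stages. To pass a stage, it has to move far in a coordinate that we call the \emph{level}. The level changes by $\pm1$ when the walk reads a \emph{label}. If this label can be altered both before and after the reading, then random linear maps carry information through the levels at linear speed. Rare jumps can move each label out of reach once it has been read. The level then only diffuses, and the stage becomes a bottleneck. We arrange that such jumps must be extremely long and, for Theorem~\ref{thm:B}, one-sided. The main difficulty is to prove the lower bound for all the measures in question, which may be chosen with full knowledge of the group.

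Several ingredients come from earlier work. Placing generators at sparse sites of $\ZZ$ goes back to Neumann and Neumann \cite{NN}; see \cite{BE,BZ} for quantitative constructions in this spirit. Bounding entropy from below by conditioning on everything except some coin tosses is the method of \cite{Ers,EF}. Baire category was applied to Liouville measures, in the $\ell^1$--topology, by Bowen, Hartman and Tamuz \cite{BHT}. The principle that random linear maps do almost as well as the best routing is familiar from network coding \cite{Ho}.

Our theorems do not decide the Stability Problem itself, since all simple random walks on our groups behave alike. We do not know whether there are finitely presented examples.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} contains three general lemmas. The groups are constructed in Section~\ref{sec:groups}. Section~\ref{sec:liouville} proves part (1) of both theorems, and Section~\ref{sec:non} proves the remaining parts.

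\section{Entropy, Ranks, Recurrent Walks}\label{sec:prelim}
\subsection*{Notation} Groups act on the right, and $[M]=\{1,\dots,M\}$. We write $\KK$ for the algebraic closure of $\FF_2$. Spans and dimensions are taken over $\KK$.

\subsection{Generic measures}
For $H(\mu)<\infty$, the asymptotic entropy is $h(\mu)=\lim_nH(\mu^{*n})/n=\inf_nH(\mu^{*n})/n$. A non-degenerate measure of finite entropy is Liouville if and only if $h(\mu)=0$ \cite{Der,KV}. The function $h$ is upper semicontinuous for $\D$ \cite[Proposition~4]{AAV}.

\begin{lemma}\label{lem:baire}
Let $\mathcal C$ be a convex set of finitely supported probability measures whose supports cover $G$. Suppose that every element of $\mathcal C$ is a $\D$--limit of measures $\mu_i\in\mathcal C$ with $h(\mu_i)\to0$. Then the fully supported Liouville measures form a dense $G_\delta$ subset of the $\D$--closure of $\mathcal C$.
\end{lemma}
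\begin{proof}
The map $\mu\mapsto(\mu,-\mu\log\mu)$ identifies the measures of finite entropy with a closed subset of $\ell^1(G)\times\ell^1(G)$. By Scheff\'e's lemma it is a homeomorphism, so the closure of $\mathcal C$ is a Baire space. The sets $\{h<1/k\}$ and $\{\mu:\mu(g)>0\}$ are open and dense in it. Intersect them.
\end{proof}

\subsection{Ranks of random matrices}
\begin{lemma}\label{lem:rank}
Let $\Lambda(\xi)$ be a matrix of polynomials over $\KK$ of degree at most $d$, and let $\Lambda_d$ be its homogeneous part of degree $d$. Suppose that $\Lambda_d$ has rank at least $r$ at some point. If the variables are independent and uniform in $\FF_q\subset\KK$, then $\EE\operatorname{rank}\Lambda(\xi)\geq(1-d/q)r$.
\end{lemma}
\begin{proof}
Some $r\times r$ minor of $\Lambda_d$ is a non-zero polynomial. Hence so is the same minor of $\Lambda$, whose degree is at most $dr$. At any point, the corank of this submatrix is at most the order of vanishing of its determinant. By the multiplicity Schwartz--Zippel lemma of Dvir, Kopparty, Saraf and Sudan \cite{DKSS}, the mean order of vanishing of a non-zero polynomial at a uniform $\FF_q$--point is at most its degree divided by $q$.
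\end{proof}

\subsection{Recurrent walks on the integers}
Consider a recurrent random walk on $\ZZ$, started at $0$, for which the steps $0,\pm1$ have positive probability. Let $\tau$ be its first return time, and let $\theta(x)$ be the probability of hitting $x\neq0$ before $\tau$. Counting measure is invariant, so an excursion visits each point once on average. In particular $\theta(x)=\theta(-x)$.

\begin{lemma}\label{lem:hit}
There is $C$, depending only on the walk, such that
\[
1/\theta(x)\leq C|x|\qquad\text{and}\qquad 1/\theta(x)\leq 2/\PP(\tau>x^4)+C .
\]
\end{lemma}
\begin{proof}
Let $p_j$ be the law at time $j$, and let $g=\sum_jr^jp_j$ for $r<1$. The expected $r$--discounted number of visits to $0$ before hitting $x$ is $g(0)-g(x)g(-x)/g(0)\leq2g(0)-g(x)-g(-x)$. The characteristic function of a step has modulus at most $e^{-ct^2}$ on $[-\pi,\pi]$. By Fourier inversion, $a_j=2p_j(0)-p_j(x)-p_j(-x)$ therefore satisfies
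\[
|a_j|\leq C\min\{(j+1)^{-1/2},\,x^2(j+1)^{-3/2}\}.
\]
Letting $r\to1$ gives $1/\theta(x)\leq\sum_ja_j\leq C|x|$. For the second bound, use $\sum_{j>x^4}|a_j|\leq C$ and $\sum_{j\leq k}p_j(0)\leq1/\PP(\tau>k)$.
\end{proof}

\section{Construction of the Groups}\label{sec:groups}
The construction has two types, A and B, one for each theorem. They differ only in the choice of a set $Z$. Fix $\varphi$, which is arbitrary in type B.

\subsection{Labels and levels}
Let $R$ be an even square, and let $Q=(\ZZ/7\ZZ)^{R^8}$ with standard basis $(e_j)$. Put
\[
Z=Q\setminus\{0\}\quad\text{(type A)},\qquad
Z=\Big\{\pm\sum_{j\in J}e_j:\ \emptyset\neq J\subseteq[R^8]\Big\}\quad\text{(type B)}.
\]
In both types $Z=-Z$ and $0\notin Z$. In type B,
\begin{equation}\label{eq:ap}
z,\ z+\zeta,\ z-\zeta\in Z\quad\Longrightarrow\quad\zeta=0 .
\end{equation}
Indeed, we may assume that $z$ has entries in $\{0,1\}$. Where $z$ has entry $1$, so do both $z\pm\zeta$. Hence these two vectors also have entries in $\{0,1\}$, and their sum is $2z$.

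Let $\Omega=\{\pm1\}^Q\times\{\pm1\}\times\ZZ/12R\ZZ$. For $(y,s,l)\in\Omega$ we call $y(x)$ the \emph{label} at $x$, $s$ the \emph{spin} and $l$ the \emph{level}. We write $|l|$ for the distance from $l$ to $0$.

The \emph{reading} $\rho_x$ adds $y(x)$ to the level and then changes the sign of $y(x)$. The readings are commuting involutions of $\Omega$, and we put $\rho_F=\prod_{x\in F}\rho_x$. A map $\pi\colon x\mapsto\pm x+\zeta$ of $Q$ acts on $\Omega$ by moving the label at $x$ to $x\pi$. We denote the map $x\mapsto-x$ by $\alpha$. The permutations $\rho_F\pi$ form a group $\Sigma$, and we call $\zeta$ the \emph{translation part} of $\rho_F\pi$.

\begin{definition}[\textbf{Admissible, exposed}]
A pair of points of $\Omega$ is \emph{admissible} if they have the same level and the same labels on $Z$. A permutation $\beta$ of $\Omega$ is admissible if all pairs $(\omega,\omega\beta)$ are. An element $\rho_F\pi\in\Sigma$ is \emph{exposed} if some $x\in F$ satisfies $x\notin Z$ and $x\pi\notin Z$.
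\end{definition}

\begin{lemma}\label{lem:exposed}
If $\sigma\in\Sigma$ is exposed, there are admissible permutations $\beta,\beta'$ such that $\beta\sigma\beta'$ has the form $(y,s,l)\mapsto(y',s,l+s+\psi)$, where $y'$ and $\psi$ depend only on $y$.
\end{lemma}
\begin{proof}
Take $x$ as in the definition. Let $\beta$ exchange the spin and the label at $x$. Let $\beta'$ exchange the spin and the label at $x\pi$, changing both signs. Then $y'$ is the labelling produced by $\sigma$, and $\psi=\sum_{x'\in F\setminus\{x\}}y(x')$.
\end{proof}

\subsection{Stages}
We define finite-dimensional spaces $N_0\subset N_1\subset\cdots$ with compatible bases, and put $N=\bigcup_iN_i$. Let $N_0=O_0=\KK v$. Stage $i\geq1$ has parameters $R_i,q_i,c_i,\ep_i$, which are chosen in \S\ref{sec:par}. We omit the index $i$ when it is clear. Put
\[
m=3R,\qquad d=2m+4,\qquad A=\{\pm1\}^Q\times\{-R,\dots,R\},\qquad M=\lceil\dim N_{i-1}/|A|\rceil .
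\]
The space $N_i$ is the direct sum of \emph{layers} $0,\dots,d$.
\begin{itemize}
\item Layer $0$ is $N_{i-1}$. We identify its basis with a subset of $A\times[M]$.
\item Each \emph{inner layer} $1,\dots,d-1$ has basis $\Omega\times[M]$.
\item Layer $d$ is the \emph{store} $O_i$, with basis $A\times[M]\times(\ZZ/c_i\ZZ)^3$. We call the last coordinate the \emph{cell}.
\end{itemize}
The group $\Sigma$ acts simultaneously on all inner layers of the stage. The six \emph{reflections} $u_j\mapsto-u_j$ and $u_j\mapsto1-u_j$, $j=1,2,3$, act on the cells. All these maps fix the other basis vectors of $N$.

A \emph{link} is a linear map of one of the following kinds. It acts as indicated for all $k\in[M]$, and kills all other basis vectors.
\begin{itemize}
\item An \emph{inlet} sends $(a,k)$ in layer $0$ to $(\omega,k)$ in layer $1$. Here $a\in A$, and $\omega\in\Omega$ has $|l|\leq R$.
\item An \emph{inner link} sends $(\omega,k)$ in layer $j-1$ to $(\omega',k)$ in layer $j$. Here $2\leq j\leq d-1$, and $(\omega,\omega')$ is admissible.
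\item An \emph{outlet} sends $(\omega,k)$ in layer $d-1$ to $(a,k,0)$ in the store. It is \emph{restricted} if $\omega$ has $|l|>2R$.
\end{itemize}
A \emph{gate} is an involution $1+\xi E$, where $E$ is a link and $\xi$ belongs to a fixed $\FF_2$--basis of $\FF_q$.

\begin{definition}[\textbf{Clusters, mixing elements}]
The \emph{far cluster} consists of all gates and the six reflections. The \emph{near cluster} is the same, except that only restricted outlets are used. A \emph{mixing element} of a cluster is a product
\begin{equation}\label{eq:mix}
(1+Y_1)(1+Y_2)\cdots(1+Y_d)\,T_u,\qquad Y_j=\sum_E\xi_EE .
\end{equation}
Here $E$ runs over the links of the cluster from layer $j-1$ to layer $j$, $\xi_E\in\FF_q$, and $T_u$ translates the cells by $u\in\{0,\dots,\ep^{-1}-1\}^3$.
\end{definition}
Mixing elements are products of elements of the cluster. The sizes of the clusters, and a bound for the lengths of these products, depend only on $R,q,\ep$.

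\subsection{The groups}
Consider the permutations of $\ZZ\times N$ of the form $(x,\mathbf u)g=(x+k,\mathbf u\,g(x))$, where each $g(x)$ is an invertible affine map of $N$. We call $k$ the \emph{shift} of $g$ and $g(x)$ its \emph{lamp} at $x$. Thus $(gg')(x)=g(x)g'(x+k)$. We picture a \emph{particle} that starts at $x$, moves by the shifts and multiplies the lamps it finds.

Let $t$ have shift $1$ and trivial lamps. The following elements have shift $0$.
\begin{itemize}
\item The lamp of $\mathsf a$ at $0$ is the translation by $v$. Its other lamps are trivial.
\item The lamps of $f$ are trivial outside a set of positive integers called \emph{sites}. Stage $i$ has one site for each element of each of its two clusters, a \emph{reader} site with lamp $\rho_0$, and \emph{remote} sites $r_1<\dots<r_{R^8}$ whose lamps are the translations of $Q$ by $e_1,\dots,e_{R^8}$.
\item Every lamp of $\alpha$ acts as $\alpha\in\Sigma$ on the inner layers of all stages, and fixes $v$ and the stores.
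\end{itemize}
Put $f'=\alpha f\alpha$, and define
\[
G=\langle t,\mathsf a,f,f'\rangle,\qquad \tG=\langle t,\mathsf a,f,f',\alpha\rangle .
\]
From now on, word length refers to these generators. The involution $\alpha$ commutes with $t$ and $\mathsf a$. It is not in $G$, since elements of $G$ have trivial lamps near $-\infty$. Hence $[\tG:G]=2$. For each $x$, the lamps $f(x)$ and $f'(x)$ commute and have order dividing $14$.

\subsection{Parameters and sites}\label{sec:par}
Put $q_0=2$ and $\Delta_0=n_0=1$. Suppose that the stages before $i$ are fixed, except for the number $c_{i-1}$. We make the following choices in order.
\begin{enumerate}
\item[(P1)] Put $\ep_i=2^{-i}/\Delta_{i-1}$. Once $L_i$ is chosen in (P4), $c_{i-1}$ will be the least integer with $c_{i-1}^3\geq L_i/\ep_i^4$. Hence $\dim N_{i-1}\leq C_iL_i$ for a number $C_i\geq1$ that is already known. The number $D_i=\dim N_{i-1}-\dim O_{i-1}$ is also known.
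\item[(P2)] Let $q_i$ be the least power of $q_{i-1}$ with $q_i\geq d/\ep_i$, where $R_i\geq i$ is an even square so large that
\[
(D_i+1)\,C_i\,R_i^{-1/4}\log q_i\leq1/i .
\]
\item[(P3)] The sites of each cluster form an arithmetic progression of difference $i+1$. The near cluster begins at a site $b_i$ that exceeds all earlier sites by at least $3n_{i-1}^2+i$. Choose $w_i\geq2$ so that, for both clusters, each mixing element is the lamp at the first site of the cluster of an element of $G$ of shift $0$ and length at most $w_i-2$. Put $\delta_i=2^{-iw_i}$.
\item[(P4)] Place the reader at an integer $L_i\geq\max\{1/\delta_i,|A|\}$ so large that the near cluster lies in $[0,L_i/4]$. Put $\Delta_i=L_i/\ep_i^2$ and $n_i=R_i^3L_i^2$.
\item[(P5)] The far cluster begins at $b_i'=3n_i^2$. The remote sites come after it, each at distance at least $3n_i^2$ from the preceding site. With $J_i=iL_i(b_i')^4$, we require
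\[
\varphi\big(\sqrt{(r_1-L_i)/J_i}\big)\geq J_i .
\]
\end{enumerate}
A site of stage $i$ is at distance at least $i+1$ from every other site. Since $|\Omega|\leq12|A|$,
\begin{equation}\label{eq:V}
V_i:=\dim N_i-\dim O_i\leq C\,C_iR_iL_i
\end{equation}
for an absolute constant $C$.

Finitely many $t$--conjugates of $\mathsf a,f,f'$ generate a finite group. Indeed, their lamps generate a finite group at each $x$, and an abelian group of exponent dividing $14$ at all but finitely many $x$. Thus $G$ is (locally finite)-by-$\ZZ$, and both groups are elementary amenable.

\section{Liouville Measures with Finite Entropy}\label{sec:liouville}
Let $\lambda$ be a probability measure on $G$, supported in the ball of radius $w\geq1$, whose shift has a symmetric distribution. In this section $i$ is large, and constants $c,C>0$ depend only on $\lambda$. With the parameters of stage $i$, define the \emph{jumps}
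\[
\mathsf j_k=\prod_{|x|\leq n^2}t^{\,r_k-x}ft^{\,x-r_k},\qquad k\in[R^8].
\]
The jump $\mathsf j_k$ has shift $0$, and its lamp at every point of $[-n^2,n^2]$ is the translation by $e_k$. Put
\[
\eta=\sqrt R/L^2,\qquad \mu_i=(1-\eta)\lambda+\eta\,\upsilon_i ,
\]
where $\upsilon_i$ is uniform on the elements $\mathsf j_k^{\pm1}$ in type A, and on the elements $\mathsf j_k$ in type B. The decision whether to jump, together with the choice of the jump, has entropy at most
\begin{equation}\label{eq:cheap}
H(\eta,1-\eta)+\eta\log(2R^8)\longrightarrow0 .
\end{equation}
It follows that $\D(\mu_i,\lambda)\to0$.

\begin{theorem}[\textbf{Rare jumps remove the entropy}]\label{thm:upper}
We have $h(\mu_i)\to0$ as $i\to\infty$.
\end{theorem}
\begin{proof}
Let $g$ be the product of $n=R^3L^2$ independent $\mu_i$--steps. It suffices to show that $H(g)=o(n)$. Fix a word of length at most $w$ for each element of the support of $\lambda$. A particle \emph{meets} a site if a letter $f^{\pm1}$ or $f'^{\pm1}$ of a $\lambda$--step is applied while it is there.

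\smallskip\noindent\emph{Step 1: information of small entropy.}
An \emph{epoch} is a maximal time interval without jumps. Cut the epochs at the multiples of $k=\lfloor i/(3w)\rfloor$, and call the pieces \emph{runs}. The \emph{shadow} of a run is the value of its word in $(\ZZ/14\ZZ)^2\wr\ZZ$, where $f,f'$ go to the two lamp generators, $t$ goes to the shift, and $\mathsf a$ is erased. A shadow has entropy at most $C\sqrt k$, because its lamps lie in an interval of expected length at most $C\sqrt k$.

Let $\mathcal I$ record the times and values of the jumps and the shadows of all runs. By \eqref{eq:cheap},
\[
H(\mathcal I)\leq o(n)+C\sqrt k\,(n/k+1+\eta n)=o(n).
\]
It determines the position of each particle at the start of each run.

During a run, a particle that meets a site of stage at least $i-1$ meets no other site and does not visit $0$. Its lamp for that run is then determined by the shadow. Call a run \emph{near} for a particle if the particle starts it within distance $wk$ of $[0,L/4]$. Call $x$ \emph{active} if the particle started at $x$ has a near run. These notions depend only on $\mathcal I$, and $\mathcal I$ determines $g(x)$ for every inactive $x$.

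\smallskip\noindent\emph{Step 2: active particles.}
An active particle stays in $[-n^2,n^2]$. So it meets no site beyond the reader of stage $i$, and the jumps act on it as translations of $Q$.

Write $N=N^-\oplus N^+$. Here $N^+$ is spanned by $O_{i-1}$ and all later basis vectors, and $N^-$ by the other $D_i$ basis vectors. The space $N^+$ is invariant under the linear parts of all lamps, and the sites of stages before $i-1$ act trivially on it. Hence $\mathcal I$ determines the linear action of each run on $N^+$. To determine $g(x)$, it remains to give the images of $0$ and of the basis of $N^-$.

Let $I$ be the span of $O_{i-1}$ and of the basis vectors of layer $1$ of stage $i$ with $|l|\leq R$. The lamp of a near run maps $N^-$ into $N^-+I$. The other runs and the jumps fix $N^-$ pointwise. So the $D_i+1$ images lie in $N^-+W_x$, where
\[
W_x=\sum_{\text{near runs}}I\cdot(\text{linear part of the product of all later lamps}).
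\]
The space $W_x$ is determined by $\mathcal I$. The images have coordinates in $\FF_q$. Thus, given $\mathcal I$, the logarithm of the number of possible values of $g$ is at most
\begin{equation}\label{eq:count}
(D_i+1)\log q\sum_{x\text{ active}}(D_i+\dim W_x).
\end{equation}

\smallskip\noindent\emph{Step 3: the bottleneck.}
Let $\mathcal G$ be the event that the jumps have pairwise distinct indices and that the shift oscillates by at most $L/4$ in each epoch. The expected number of jumps is $\eta n=R^{7/2}$. By the exponential martingale inequality, the oscillation before the next jump exceeds $r$ with probability at most $Ce^{-cr\sqrt\eta}$. Hence
\[
\PP(\mathcal G^c)\leq R^{-1}+CR^{7/2}e^{-cR^{1/4}}\longrightarrow0 .
\]
Call an epoch a \emph{reading epoch} for $x$ if the particle meets the reader in it, and let $k_x$ be the number of these. On $\mathcal G$, a reading epoch contains no near run, and its lamp is $1$ or $\rho_0$. We claim that, on $\mathcal G$, every active $x$ satisfies
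\begin{equation}\label{eq:W}
\dim W_x\leq CV_i\,(1+k_xR^{-3/2}).
\end{equation}

For $P\subseteq Q$, let $\psi_P(y)=-\sum_{z\in P}y(z)$ if this sum has absolute value at most $R/2$, and let $\psi_P(y)=0$ otherwise. Let $B(P)$ be the span of $O_{i-1}$ and of the basis vectors of the inner layers of stage $i$ with
\[
|l-\psi_P(y)|\leq3R/2 .
\]
This includes all levels $|l|\leq R$ and no level $|l|>2R$. In particular $I\subseteq B(P)$ and $\dim B(P)\leq V_i$. We have three facts.
\begin{enumerate}
\item[(a)] If $P\subseteq Z$, then $B(P)$ is invariant under the lamps of $f$ and $f'$ at all sites in $[0,L/4]$. Indeed, inlets land in $I$, inner links preserve $l$ and $\psi_P(y)$, and restricted outlets kill $B(P)$. The same holds for their $\alpha$--conjugates, since $Z=-Z$. The remaining lamps preserve $O_{i-1}$ and fix the inner layers.
\item[(b)] The translation by $\zeta$ maps $B(P)$ onto $B(P+\zeta)$.
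\item[(c)] If $0\notin P$ and $|P|<R^{3/2}$, then $B(P)\rho_0\subseteq B(P\cup\{0\})+X$ for a space $X$ of dimension at most $4V_ie^{-\sqrt R/8}$. Indeed, $\rho_0$ preserves the difference between the level and $\psi$ unless one of the two sums exceeds $R/2$ in absolute value. Hoeffding's inequality bounds the proportion of such $y$ by $4e^{-\sqrt R/8}$.
\end{enumerate}
Now follow the particle, starting with $P=\emptyset$. At a jump, translate $P$. After a reading epoch with lamp $\rho_0$, add $0$ to $P$. If $|P|$ reaches $R^{3/2}$, reset $P$ to $\emptyset$.

At the start of an epoch, each point of $P$ is the sum of the translations of a non-empty set of jumps. On $\mathcal G$ their indices are distinct, so $P\subseteq Z$ in both types. By (a)--(c), the part of $W_x$ generated so far always lies in the sum of $B(P)$ and an error space. The dimension of the error space grows by at most $4V_ie^{-\sqrt R/8}$ in a reading epoch, by at most $V_i$ at a reset, and not otherwise. This proves \eqref{eq:W}.

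\smallskip\noindent\emph{Step 4: conclusion.}
The expected number of active points is at most $C(\sqrt n+L)\leq CR^{3/2}L$. In one epoch, on average at most $C\eta^{-1/2}$ particles meet the reader. Hence
\[
\EE\sum_xk_x\leq C(1+\eta n)\eta^{-1/2}\leq CR^{13/4}L .
\]
On $\mathcal G$ we use \eqref{eq:count}, \eqref{eq:W} and $D_i\leq V_i$. On $\mathcal G^c$ we use that $g$ takes at most $C^n$ values given $\mathcal I$. We obtain
\[
H(g)\leq H(\mathcal I)+\log2+Cn\,\PP(\mathcal G^c)+C(D_i+1)V_iR^{7/4}L\log q .
\]
By \eqref{eq:V} and (P2), the last term is at most $Cn/i$.
\end{proof}

\begin{proof}[Proof of part (1) of Theorems~\ref{thm:A} and~\ref{thm:B}]
In type A, let $\mathcal C$ consist of the symmetric finitely supported measures. Its closure is the set of all symmetric measures of finite entropy. In type B, let $\mathcal C$ consist of the finitely supported measures whose shift is symmetric. In both cases $\lambda\in\mathcal C$ implies $\mu_i\in\mathcal C$. Apply Theorem~\ref{thm:upper} and Lemma~\ref{lem:baire}.
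\end{proof}

\section{Non-Liouville Measures}\label{sec:non}
The following theorem contains the remaining parts of Theorems~\ref{thm:A} and~\ref{thm:B}.

\begin{theorem}\label{thm:lower}
Let $\nu_0$ be a non-degenerate measure of finite entropy on $\Gamma\in\{G,\tG\}$. It is non-Liouville in each of the following cases:
\begin{enumerate}
\item[(I)] $\Gamma=G$ and $\nu_0$ has finite $\varphi$--moment;
\item[(II)] $\Gamma=G$ is of type B and $\nu_0$ is symmetric;
\item[(III)] $\Gamma=\tG$ is of type B.
\end{enumerate}
\end{theorem}

We work with $\nu=\sum_{j\geq0}2^{-j-1}\nu_0^{*j}$. It has finite entropy, and it is symmetric if $\nu_0$ is. It has the same bounded harmonic functions as $\nu_0$, since $(2\delta_e-\nu_0)*\nu=\delta_e$. In this section constants $c,C>0$ depend only on $\nu_0$. Non-degeneracy gives
\begin{equation}\label{eq:full}
\nu(g)\geq c^{|g|+1}\qquad(g\in\Gamma).
\end{equation}

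\subsection{Fresh visits}
Let $g_1,g_2,\dots$ be independent with law $\nu$, and follow the particle started at $0$. Let $X_n$ be its position, and let $\gamma_n$ be the linear part of $g_n(X_{n-1})$. We regard $N_i$ as the quotient of $N$ by the span of the later basis vectors, so that $\gamma_n$ acts on it.

A visit to $0$ at time $n$ \emph{emits} a vector, whose value at time $n'\geq n$ is $v\gamma_{n+1}\cdots\gamma_{n'}$. Linear relations among emitted vectors do not depend on the common time at which they are evaluated.

\begin{definition}[\textbf{Fresh visit}]
Suppose that $(X_n)$ is recurrent. A visit to $0$ is \emph{$(i,k)$--fresh} if, in $N_i$, its vector is not in the span of the vectors of the next $k$ visits. We denote the probability of this event by $p_i(k)$.
\end{definition}
The event increases with $i$ and decreases with $k$. The expected rank in $N_i$ of the first $n$ emitted vectors is $\sum_{k<n}p_i(k)$.

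\begin{lemma}\label{lem:criterion}
If $(X_n)$ is transient, or if it is recurrent and $\inf_k\sup_ip_i(k)>0$, then $h(\nu)>0$.
\end{lemma}
\begin{proof}
The group $\Gamma$ acts linearly on $\bigoplus_{\ZZ}N$, through the shifts and the linear parts of the lamps. Let $\mathbf v$ be the copy of $v$ at $0$. By \eqref{eq:full}, we may sample each step so that, with probability $c$, it is a fair choice between $e$ and $\mathsf a$. Condition on the times of these choices and on all other steps. Then $g_1\cdots g_n$ is a fixed element followed by the translation by a uniformly random subsum of the vectors $\mathbf vg_{j+1}\cdots g_n$, where $j$ runs over those times. Its conditional entropy is at least $\log2$ times the rank of these vectors.

The vector of time $j$ is outside the span of the vectors of all later times with probability at least $p$. Here $p$ is the probability of never returning to $0$ in the transient case, and $p=\inf_k\sup_ip_i(k)$ in the recurrent case. This event is independent of step $j$. Hence $H(\nu^{*n})\geq cpn\log2$.
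\end{proof}

From now on we assume that $(X_n)$ is recurrent and that $i$ is large.

\subsection{Mixing steps and pumps}
Choose one of the two clusters of stage $i$. By \eqref{eq:full} and (P3), we may sample the walk as follows. Whenever the particle is at the first site of the cluster, with probability $\delta=\delta_i$ it makes a \emph{mixing step}. In such a step it stays in place, and its lamp is \eqref{eq:mix} with all $\xi_E$ and $u$ independent and uniform. In case (III), this lamp is also multiplied on each side by an independent uniform element of $\{1,\alpha\}$. We count these two factors as occurring just before and just after the mixing step.

Each $\gamma_n$ is block triangular with respect to the layers of $N_i$. Its diagonal blocks on the inner layers are all given by one element of $\Sigma$, its \emph{skeleton}. The skeleton is multiplicative, and mixing elements have trivial skeleton.

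\begin{definition}[\textbf{Pump}]
For the near cluster, a \emph{pump} is a pair of mixing steps such that the product of the skeletons between them is exposed. For the far cluster, any pair of distinct mixing steps is a pump.
\end{definition}

\begin{lemma}[\textbf{Pumps are frequent}]\label{lem:pump}
In each of the cases (I)--(III), and for all large $i$, one of the two clusters has the following property. With probability at least $1-C\ep_i$, the first $\Delta_i$ excursions from $0$ contain a pump.
\end{lemma}
\begin{proof}
We first try the near cluster, whose first site is $b$. Call the stretch between consecutive mixing steps a \emph{cycle}. The cycles are i.i.d. Let $\sigma_1,\sigma_2,\dots$ be their skeletons, and put $K=\lceil\delta L\rceil$. Recall that $\delta L\geq1$.

A cycle contains on average $1/\delta$ excursions from $b$, and so $1/\delta$ visits to $0$. By Lemma~\ref{lem:hit}, the expected number of visits to $0$ before the first cycle is at most $Cb+1/\delta\leq CL$. By Markov's inequality, the first $\Delta=L/\ep^2$ excursions from $0$ contain $3K/\ep$ cycles with probability at least $1-C\ep$. So the near cluster works provided that
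\begin{equation}\label{eq:goal}
\PP(\text{the first $3K$ cycles contain a pump})\geq c .
\end{equation}

\smallskip\noindent\emph{Step 1: a Dirichlet estimate.}
Let $\Sigma_0=\{\rho_F\pi:F\subseteq Z,\ \pi\in\{1,\alpha\}\}$. This is a subgroup that does not contain $\rho_0$. We show that
\begin{equation}\label{eq:dir}
\PP(\sigma_1\notin\Sigma_0)\geq c/K .
\end{equation}
The argument is the usual comparison of a non-reversible chain with its symmetrization; compare \cite{GL}.

The group $\Gamma$ permutes $\ZZ\times(\Sigma_0\backslash\Sigma)$ through shifts and skeletons. Let $P$ be the resulting Markov operator, which is doubly stochastic. The mixing steps contribute a part $\delta\Theta$ of $P$. Here $\Theta$ is restriction to the fibre over $b$, followed in case (III) by averaging over $\{1,\alpha\}$. It is an orthogonal projection. The points $o=(b,\Sigma_0)$ and $o'=(b,\Sigma_0\rho_0)$ are distinct and fixed by $\alpha$.

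For $1/2<r<1$, put $U=\delta\sum_{j\geq0}r^j(P-\delta\Theta)^j1_o$. This function is non-negative and summable, and $U(o)\to\PP(\sigma_1\in\Sigma_0)$ as $r\to1$. Pairing the identity $\delta1_o=(1-rP+r\delta\Theta)U$ with $U$ gives
\[
\delta U(o)\geq\frac12\sum_g\nu(g)\sum_z\big(U(zg)-U(z)\big)^2+r\delta\big(U(o)^2+U(o')^2\big).
\]
The word $t^{L-b}ft^{b-L}$ traces a simple path from $o$ to $o'$. By Cauchy--Schwarz, the first term on the right is at least $(c/L)(U(o)-U(o'))^2$. Since $\delta\geq1/L$, we get $\delta U(o)\geq(r\delta+c/L)U(o)^2$. Letting $r\to1$ proves \eqref{eq:dir}.

An element of $\Sigma\setminus\Sigma_0$ with zero translation part is exposed. If such elements carry at least half of the probability in \eqref{eq:dir}, then \eqref{eq:goal} follows. So we may assume that
\begin{equation}\label{eq:move}
\PP(\sigma_1\text{ has non-zero translation part})\geq c/K .
\end{equation}

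\smallskip\noindent\emph{Step 2: case (I).}
Here we switch to the far cluster. By \eqref{eq:move} and Wald's identity, with probability at least $c\delta/K\geq c/L$ an excursion from $b$ has a step whose skeleton has non-zero translation part. The steps of such an excursion have total word length at least $r_1-L$, because their words must reach a remote site.

Word lengths are equivalent, so $\sum_g\varphi(\sqrt{|g|})\nu_0(g)<\infty$ for our generators. Any $(b')^4$ steps of $\nu$ consist on average of $(b')^4$ steps of $\nu_0$. By (P5) and Markov's inequality, with probability at least $1-C/(iL)$ there are at most $J_i$ of these, and each is shorter than $(r_1-L)/J_i$. Hence the return time satisfies
\[
\PP(\tau>(b')^4)\geq c/L-C/(iL)\geq c/(2L).
\]
By Lemma~\ref{lem:hit}, $\theta=\theta(b')\geq c/L$. Now sample the mixing steps at the far cluster. An excursion from $0$ contains one with probability $\theta\delta/(\theta+\delta)\geq c/L$. So $L/\ep^2$ excursions contain two with probability at least $1-C\ep$.

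\smallskip\noindent\emph{Step 3: cases (II) and (III).}
Write $\sigma_1=\rho_F\pi$. We claim that, for every $z\in Z$,
\begin{equation}\label{eq:exit}
\PP\big(z\pi^{\pm1}\notin Z\mid\pi\text{ has non-zero translation part}\big)\geq1/2 .
\end{equation}
In case (II), $\pi$ is a translation, say by $\zeta$. Define $P$ and $\Theta$ as in Step 1, but on $\ZZ\times Q$. The law of $\zeta$ is $\delta\sum_j(P-\delta\Theta)^j((b,0),(b,\cdot))$. This kernel is symmetric and commutes with the translations of $Q$. Hence $\zeta$ and $-\zeta$ have the same law, and \eqref{eq:exit} follows from \eqref{eq:ap}. In case (III), the law of $\pi$ is invariant under multiplication by $\alpha$ on either side. By \eqref{eq:ap} and $Z=-Z$, a map with non-zero translation part cannot send both $z$ and $-z$ into $Z$. Again \eqref{eq:exit} follows.

Maps with zero translation part preserve $Z$. Follow a point of $Q$ through $K$ cycles, forwards or backwards in time. By \eqref{eq:move} and \eqref{eq:exit}, with probability at least $c$ it is outside $Z$ at one of the $K+1$ mixing steps that bound them.

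Sample the steps taken from the reader site so that, with probability $c$, a step is a \emph{coin}, that is, a fair choice between $e$ and $f$. By Lemma~\ref{lem:hit}, a cycle contains a coin with probability
\[
p\geq c\,\theta(L-b)/(\theta(L-b)+\delta)\geq c/K .
\]
Let $K<j\leq2K$, and suppose that cycle $j$ contains a coin. Follow the position of the label that is at $0\in Q$ at the first coin of this cycle. The other cycles are independent of cycle $j$. So, with conditional probability at least $c$, this position is outside $Z$ at an earlier and at a later mixing step, both within $K$ cycles. These two steps can be chosen without looking at the outcome of the coin. That outcome changes the parity of the number of times the label is read between them, and odd parity makes them a pump.

Thus cycle $j$ produces a pump in this way with probability at least $cp$. The number $S$ of such $j$ is at most the number of these $K$ cycles that contain a coin, which is binomial. Hence
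\[
\PP(S>0)\geq\frac{(\EE S)^2}{\EE S^2}\geq\frac{(cKp)^2}{Kp+(Kp)^2}.
\]
Since $Kp\geq c$, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Passing a stage}
Put $P_i=p_i(2\Delta_{i+1})$.

\begin{lemma}\label{lem:pass}
For all large $i$,
\[
P_i\geq P_{i-1}-C\ep_i\qquad\text{and}\qquad P_i\geq\frac1{2\Delta_i}-C\ep_{i+1}.
\]
\end{lemma}
\begin{proof}
Use the cluster given by Lemma~\ref{lem:pump}. Run the walk for $K=\Delta_{i+1}/\ep_{i+1}$ \emph{windows}, each consisting of $\Delta=\Delta_i$ excursions from $0$. We estimate the rank in $N_i$ of the $K\Delta$ vectors emitted at the starts of these excursions.

Let $\mathcal F$ record the path of the particle, the times of the mixing steps, and all its lamps except for the variables $\xi$ and $u$ of the mixing steps. These variables are independent and uniform given $\mathcal F$. Mixing elements act trivially on the quotient $N_{i-1}$. So $\mathcal F$ determines the emitted vectors in $N_{i-1}$, as well as the pumps.

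\smallskip\noindent\emph{Step 1: packets.}
Call a window \emph{good} if it contains a pump. Choose one pump in each good window, and number the chosen pumps in order. \emph{Packet $k$} consists of the visits to $0$ that come before the first step of pump $k$ and belong to no earlier packet. We select visits by one of two rules.
\begin{enumerate}
\item Select the $(i-1,2\Delta)$--fresh visits in each window that is followed by a good window.
\item Select the first visit of each good window.
\end{enumerate}
Under either rule, a packet has at most $2\Delta$ selected visits, and their vectors are linearly independent in $N_{i-1}$. By Lemma~\ref{lem:pump}, the expected number of selected visits is at least $(K-1)\Delta\kappa$. Here $\kappa=P_{i-1}-C\ep_i$ for the first rule, and $\kappa=(1-C\ep_i)/\Delta$ for the second.

Discard the last $m+1$ packets. For each remaining $k$, let $z_k$ be the final position of the cell that is at $0$ when the outlets of the second step of pump $k+m+1$ are applied. Discard also every packet $k$ with $z_k=z_{k'}$ for some $k'\neq k$.

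Given $\mathcal F$, the three coordinates of $z_k-z_{k'}$ are independent. Each is a constant plus a signed sum of at least $|k-k'|$ independent uniform variables on $\{0,\dots,\ep_i^{-1}-1\}$. The law of such a sum is unimodal, with atoms at most $C\ep_i|k-k'|^{-1/2}$. So the conditional probability that packet $k$ is discarded for the second reason is at most
\[
C\sum_{j=1}^K\big(\ep_ij^{-1/2}+c_i^{-1}\big)^3\leq C(\ep_i^3+Kc_i^{-3})\leq C\ep_i ,
\]
by (P1). Let $r$ be the number of selected visits in the surviving packets. Since $m\leq\Delta_{i+1}$,
\begin{equation}\label{eq:r}
\EE r\geq K\Delta\big((1-C\ep_i)\kappa-C\ep_{i+1}\big).
\end{equation}

\smallskip\noindent\emph{Step 2: routing the packets.}
Condition on $\mathcal F$ and on the variables $u$. Let $\Lambda(\xi)$ be the matrix whose $r$ rows are the final components in the store $O_i$ of the surviving selected vectors. Every factor $\xi_E$ advances one layer, and no lamp moves a vector to an earlier layer. So the entries of $\Lambda$ have degree at most $d$. In a term of degree $d$, all $d$ advances are made by mixing steps. Hence $\Lambda_d$ is computed by replacing every other lamp by its block diagonal part. We give values of $\xi$ at which $\Lambda_d$ has rank $r$.

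Set $Y_j=0$ in \eqref{eq:mix}, except for odd $j$ at first steps of chosen pumps and for even $j$ at their second steps. Then each mixing step advances a vector by at most one layer. For $0\leq j\leq m+1$, we use the maps $Y_{2j+1}$ and $Y_{2j+2}$ of pump $k+j$ to serve packet $k$. Maps that serve no surviving packet are set to zero.

Consider first the near cluster. Let $Y_2$ and $Y_{d-1}$ be induced by the identity of $\Omega$. For $1\leq j\leq m$, let $Y_{2j+1}$ and $Y_{2j+2}$ be induced by the permutations $\beta,\beta'$ that Lemma~\ref{lem:exposed} gives for pump $k+j$. Together with the skeletons in between, these maps carry layer $1$ to layer $d-1$ by a permutation of $\Omega$. Skeletons ignore the spin. So, for $(y,l)\in A$, the images of $(y,1,l)$ and $(y,-1,l)$ have levels that differ by $2m=6R$. At least one of these two levels has absolute value at least $3R$. Let $Y_1$ send $(y,l)$ to $(y,s,l)$ with such a spin $s$. Let $Y_d$ send its image back to $(y,l)$, in cell $0$. This uses only restricted outlets.

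For the far cluster all outlets are available. There we take $s=1$, use the identity for $Y_2,\dots,Y_{d-1}$, and define $Y_d$ in the same way.

In both cases, consider the final component in the cell $z_k$ of a surviving packet $k$. It is written only at the second step of pump $k+m+1$. A vector from a later packet has had fewer than $d$ opportunities to advance by then, so its component is zero. A vector from packet $k$ has had exactly $d$. Its component is therefore a copy of its value in $N_{i-1}$ at the first step of pump $k$. So $\Lambda_d$ contains a block triangular matrix whose diagonal blocks have independent rows, and it has rank $r$.

\smallskip\noindent\emph{Step 3: conclusion.}
By Lemma~\ref{lem:rank} and (P2), the expected rank of the $K\Delta$ emitted vectors in $N_i$ is at least $(1-\ep_i)\EE r$. It also equals $\sum_{k<K\Delta}p_i(k)\leq2\Delta_{i+1}+K\Delta P_i$. Together with \eqref{eq:r}, this gives
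\[
P_i\geq(1-C\ep_i)\kappa-C\ep_{i+1}.
\]
The two values of $\kappa$ give the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:criterion} we may assume that $(X_n)$ is recurrent. By (P1), $\sum_{j>i}\ep_j\leq2^{-i}/\Delta_i$. Fix a large $i$. Apply the second inequality of Lemma~\ref{lem:pass} at stage $i$, and the first at all later stages. For every $j\geq i$ we obtain
\[
p_j(2\Delta_{j+1})\geq\frac1{2\Delta_i}-\frac{C2^{-i}}{\Delta_i}\geq\frac1{4\Delta_i}.
\]
Since $\Delta_j\to\infty$, we have $\inf_k\sup_jp_j(k)>0$. Lemma~\ref{lem:criterion} gives $h(\nu)>0$. Hence $\nu$ and $\nu_0$ are non-Liouville.
\end{proof}

\end{document}
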